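\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\OO{\mathcal O}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\yy{\mathbf y}
\def\col{{\rm colour}}
\def\val{{\rm val}}
\def\Nm{{\rm Nm}}
\def\RTB{{\rm RTB}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{On the least asymptotic critical exponent of balanced sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $\vv$ be a balanced sequence obtained by colouring a Sturmian sequence of arbitrary slope with constant gap sequences of periods $P$ and $P'$. We show that its asymptotic critical exponent satisfies $PP'(E^*(\vv)-1)\ge\frac{3+\sqrt5}{2}$, which is optimal, and we classify all $\vv$ for which this quantity is below $3.587$. The classification yields the least asymptotic critical exponent $1+C(d)/2^{d-2}$ of $d$-ary balanced sequences for all sufficiently large $d$, and shows that only quadratic slopes attain it. For even $d$ the formula is fully explicit, and the upper limit of $C(d)$ equals $\frac{865+\sqrt{467857}}{432}\doteq3.58565$. For odd $d$ the upper limit lies between $3.5856$ and $3.5867$.
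\end{abstract}

\section{Introduction}

A sequence is balanced when no letter occurs at least two times more in one factor than in another factor of equal length. By a theorem of Hubert~\cite{Hu}, a recurrent aperiodic balanced sequence $\vv$ is a colouring of a Sturmian sequence by two constant gap sequences. Let $P$ and $P'$ be their periods. Dolce, Dvo\v r\'akov\'a and Pelantov\'a~\cite{DDP} showed how to compute the critical exponent and the asymptotic critical exponent $E^*(\vv)$ when the slope of the Sturmian sequence is quadratic. For arbitrary slopes they proved
\begin{equation}\label{eq:old}
E^*(\vv)\ge1+\frac1{PP'}.
\end{equation}

The search for $d$-ary balanced sequences with the least critical exponent was started by Rampersad, Shallit and Vandomme~\cite{RSV} and continued in~\cite{BaSh,DDP,DOPS}. We consider the asymptotic version. Let $\RTB^*(d)$ be the infimum of $E^*(\vv)$ over all $d$-ary balanced sequences, and put
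$$
C(d)=2^{d-2}\bigl(\RTB^*(d)-1\bigr),\qquad \tau=\tfrac{1+\sqrt5}2 .
$$
Dvo\v r\'akov\'a, Opo\v censk\'a and Pelantov\'a~\cite{DOP} computed $C(d)$ for $d\le10$ and deduced from~\eqref{eq:old} that $C(d)\ge1$. Dvo\v r\'akov\'a and Pelantov\'a~\cite{DP} coloured the Fibonacci sequence to obtain $C(d)<\tau^3\doteq4.24$ for even $d$ and $C(d)<2\tau^3\doteq8.47$ for odd $d$. They conjectured that their colouring is optimal for infinitely many even $d$.

We first prove a rigidity theorem, valid for all slopes and all periods (Theorem~\ref{thm:rigid}). If $PP'>1$ and $PP'(E^*(\vv)-1)<3.587$, then the slope $\theta$ is quadratic, and $E^*(\vv)$ is given by a closed formula in terms of a number $\eta$ with $\eta(\Z+\theta\Z)=P\Z+P'\theta\Z$. In particular, the optimal numerator in~\eqref{eq:old} is $\tau^2$.

Secondly, we show that the range of this theorem is wide enough to contain the optimal sequences over every large alphabet (Theorem~\ref{thm:main}). For all large $d$, the number $C(d)$ is a minimum over finitely many quadratic integers of norm $\pm2^{d-2}$. For large even $d$ only five quadratic orders matter, and we list the relevant elements. This gives
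$$
\liminf_{d\text{ even}}C(d)=\tau^2,\qquad
\limsup_{d\text{ even}}C(d)=\frac{865+\sqrt{467857}}{432},
$$
$$
\liminf_{d\text{ odd}}C(d)=2+\sqrt2,\qquad
3.5856<\limsup_{d\text{ odd}}C(d)<3.5867 .
$$
The conjecture from~\cite{DP} follows as well. Finitely many alphabet sizes, and the exact value of the last upper limit, remain undetermined.

\section{Preliminaries}

We use factors, bispecial factors, return words and Parikh vectors as in~\cite{DDP}. The \emph{asymptotic critical exponent} of a sequence $\vv$ is
$$
E^*(\vv)=\limsup_{n\to\infty}\ \sup\{e\in\Q: u^e\text{ is a factor of }\vv,\ |u|=n\}.
$$
In a \emph{constant gap sequence}, the occurrences of each letter form a residue class. Let $\uu$ be a Sturmian sequence over $\{{\tt a},{\tt b}\}$, and let $\yy,\yy'$ be constant gap sequences over disjoint alphabets. The sequence $\vv=\col(\uu,\yy,\yy')$ is obtained by writing $\yy$ in the positions of ${\tt a}$ and $\yy'$ in the positions of ${\tt b}$. These colourings are exactly the recurrent aperiodic balanced sequences~\cite{Hu}. We write $\pi$ for the projection from factors of $\vv$ to factors of $\uu$. Throughout, $P$ and $P'$ are the minimal periods of $\yy$ and $\yy'$, and
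$$
N=PP',\qquad \Gamma=P\Z\times P'\Z .
$$

\begin{proposition}[\cite{Si}]\label{pro:simpson}
A constant gap sequence whose minimal period has prime factorisation $\prod p^{e_p}$ contains at least $1+\sum e_p(p-1)$ letters.
\end{proposition}

The sequences ${\tt0}^\omega$, $({\tt01})^\omega$, $({\tt0102})^\omega,\dots$ realise the period $2^k$ with $k+1$ letters.

Let ${\tt b}$ be the more frequent letter of $\uu$. The \emph{slope} $\theta=[0,b_0,b_1,\dots]$ is the ratio of the frequencies of ${\tt a}$ and ${\tt b}$. Its convergents $p_n/q_n$ give vectors $z_n=(p_n,q_n)$ with $z_{-1}=(1,0)$, $z_0=(0,1)$ and $z_{n+1}=b_nz_n+z_{n-1}$. Put
$$
\rho(\theta)=1+\limsup_{n\to\infty}\,[b_n,b_{n-1},\dots,b_0],\qquad
\tilde\rho(\theta)=1+\limsup_{n\to\infty}\,[b_n,b_{n+1},\dots].
$$
Both numbers depend only on the tail of the expansion. They equal $\tau^2$ if eventually $b_n=1$, and otherwise they are at least $3$. One has $E^*(\uu)=1+\rho(\theta)$, see~\cite{CaLu,DaLe}.

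The following facts are proved in Sections 3--6 of~\cite{DDP}. Item~2 is quoted there from~\cite{DMP}.

\begin{proposition}[\cite{DDP}]\label{pro:ddp}
Let $\vv=\col(\uu,\yy,\yy')$.
\begin{enumerate}
\item $E^*(\vv)=1+\limsup|w|/|v|$, where $w$ runs through the bispecial factors of $\vv$ in order of length and $v$ is a shortest return word to $w$. A sufficiently long factor $w$ is bispecial if and only if $\pi(w)$ is.
\item The bispecial factors of $\uu$ correspond to the pairs $(n,m)$ with $1\le m\le b_n$. The Parikh vector of such a factor is $mz_n+z_{n-1}-(1,1)$.
\item Let $w$ be sufficiently long, let $\pi(w)$ correspond to $(n,m)$, and put $\theta'=[0,b_n-m+1,b_{n+1},\dots]$. Then $|v|$ is the least $p+q$ over the non-zero vectors
$$
(p,q)=kz_n+\ell\bigl((m-1)z_n+z_{n-1}\bigr)\in\Gamma
$$
with $k,\ell\in\N$ and $|\ell-k\theta'|<1+\theta'$.
\end{enumerate}
\end{proposition}

For a quadratic irrational $\theta$, let $\OO(\theta)=\{\eta:\eta(\Z+\theta\Z)\subset\Z+\theta\Z\}$. This is an order of $\Q(\theta)$, and it depends only on the tail of $\theta$. For $0\ne\eta\in\OO(\theta)$, the index of $\eta(\Z+\theta\Z)$ in $\Z+\theta\Z$ is $|\Nm\,\eta|$, where $\Nm$ is the field norm.

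\section{Asymptotic critical exponent and its relation to lattices}

A formula for $E^*(\vv)$ valid for all slopes appears in~\cite{DOP}. We need a version in which the lattices $\Z^2$ and $\Gamma$ each carry their own continued fraction.

\begin{definition}
A \emph{chain} with \emph{quotients} $b_n\in\{1,2,\dots\}$ is a sequence of pairs $(x_n,y_n)$ of positive numbers, defined for all large $n$, such that
$$
x_{n+1}=b_nx_n+x_{n-1},\qquad y_{n-1}=b_ny_n+y_{n+1}.
$$
Its \emph{area} is the constant $x_{n+1}y_n+x_ny_{n+1}$. For $1\le m\le b_n$, its \emph{corner} $(n,m)$ is the point
$$
(L,H)=\bigl(x_{n-1}+mx_n,\ y_{n+1}+(b_n-m+1)y_n\bigr).
$$
The corners with the same $n$ form a \emph{block} of \emph{size} $b_n$.
\end{definition}

We number the corners in lexicographic order as $(L_j,H_j)$ and identify $j$ with the pair $(n,m)$. Then $L_j$ increases and $H_j$ decreases. The corner $(k+1,1)$ is $(x_k+x_{k+1},y_k)$, and the corner $(k-1,b_{k-1})$ is $(x_k,y_k+y_{k-1})$. The same quantities occur in the three distance theorem and in the description of empty rectangles of a lattice by Lachmann and Wiart~\cite{LW}.

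Define the linear forms $x(p,q)=p+q$ and $y(p,q)=(p-\theta q)/(1+\theta)$. The pairs $(x_n,y_n)=(x(z_n),|y(z_n)|)$ form a chain of area $1$, the \emph{chain of $\theta$}.

We call a sequence $(Z_i)$ in $\Gamma$ \emph{approximating} if, for all large $i$, the vectors $Z_i,Z_{i+1}$ form a basis of $\Gamma$, $x(Z_i)>0$, $y(Z_i)y(Z_{i+1})<0$, and $Z_{i+1}=a_iZ_i+Z_{i-1}$ with a positive integer $a_i$. An example is $Z_i=(Pp'_i,P'q'_i)$, where $p'_i/q'_i$ are the convergents of $P'\theta/P$. The pairs $(x(Z_i),|y(Z_i)|)$ form a chain of area $N$.

\begin{proposition}\label{pro:formula}
Let $(Z_i)$ be an approximating sequence, and let $j(i)$ be the first corner of the chain of $\theta$ with $H_{j(i)}\le|y(Z_i)|$. Then
$$
E^*(\vv)=1+\limsup_{i\to\infty}\frac{L_{j(i)}}{x(Z_i)} .
$$
\end{proposition}
\begin{proof}
Let $w$ be a long bispecial factor corresponding to $j=(n,m)$. Then $|w|=L_j-2$ and $\theta'=y_n/H_j$. The vectors $z_n$ and $(m-1)z_n+z_{n-1}$ form a basis of $\Z^2$. A vector $z$ with coordinates $k,\ell$ in this basis has $|y(z)|=|ky_n-\ell H_j|$. Hence the inequality in Item~3 of Proposition~\ref{pro:ddp} reads $|y(z)|<H_j+y_n=H_{j-1}$. It excludes $k\ell<0$. So $|v|$ is the least positive $x(z)$ with $z\in\Gamma$ and $|y(z)|<H_{j-1}$.

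Let $i$ be the first index with $|y(Z_i)|<H_{j-1}$, and write such a vector as $z=kZ_i+\ell Z_{i-1}$. From $|y(z)|<|y(Z_{i-1})|$ and $x(z)>0$ we get $k\ge1$ and $\ell\ge0$. Thus $|v|=x(Z_i)$. Consequently $E^*(\vv)-1$ is the upper limit of $L_j/x(Z_i)$ over all pairs with $|y(Z_i)|<H_{j-1}$, as $j\to\infty$. For a fixed $i$, the largest admissible $j$ is $j(i)$.\qed
\end{proof}

\section{Rigidity of chains}

From now on $c=3.587$. In this section $(x_n,y_n)$ is a chain of area $1$ with quotients $b_n$ and corners $(L_j,H_j)$, and $(X_i,Y_i)$ is a chain of area $c$ with quotients $a_i$. We assume that there is a non-decreasing map $i\mapsto j(i)$ with
\begin{equation}\label{eq:dom}
\ell_i:=L_{j(i)}\le X_i,\qquad h_i:=H_{j(i)}\le Y_i
\end{equation}
for all large $i$. Our aim is to prove that the two chains eventually have the same quotients. We put $e_i=j(i+1)-j(i)$. If $e_i=2$, we call $j(i)+1$ the \emph{skipped} corner. All statements concern sufficiently large indices.

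The assumptions are preserved if we reverse the order of all indices and exchange the two coordinates. So each local statement has a \emph{mirror image}.

To \emph{normalise at} the corner $j=(n,m)$ means to divide all first coordinates by $x_n$ and all second coordinates by $y_n$. We then write
$$
r=m-1+\frac{x_{n-1}}{x_n},\qquad s=b_n-m+\frac{y_{n+1}}{y_n},\qquad \Delta=1+r+s .
$$
The two areas become $\Delta$ and $c\Delta$. The numbers $r,s$ are not integers. The corner is first in its block if and only if $r<1$, and last if and only if $s<1$. Directly from the definition,
\begin{equation}\label{eq:near}
\begin{gathered}
L_{j-1}=\max\{1,r\},\qquad L_j=1+r,\qquad L_{j+1}=2+r,\\
L_{j-2}=\begin{cases}\max\{r,1-r\}&\text{if }r<1,\\ \max\{1,r-1\}&\text{if }r>1,\end{cases}
\qquad
L_{j+2}=\begin{cases}3+2r&\text{if }s<1,\\ 3+r&\text{if }s>1.\end{cases}
\end{gathered}
\end{equation}
One obtains $H_{j-k}$ from $L_{j+k}$ by exchanging $r$ and $s$. As $(1+r)(1+s)>\Delta$, we have $L_jH_j>1$ before normalisation.

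\begin{lemma}\label{lem:bounds}
We have $a_i\le2$ and $e_i\le2$. Moreover $\Delta<5$ at every corner, so $b_n\le4$.
\end{lemma}
\begin{proof}
Since $X_iY_i>1$,
$$
a_i+\frac{X_{i-1}}{X_i}+\frac{Y_{i+1}}{Y_i}=\frac c{X_iY_i}<c .
$$
Hence $a_i\le3$, and both ratios eventually exceed $0.26<[0,\overline{3,1}]$. If $a_i=3$ has a neighbour at most $2$, the left-hand side exceeds $3.26+\frac13>c$. If eventually $a_i=3$, it tends to $\sqrt{13}>c$. Thus $a_i\le2$.

Normalise at any corner. The corners of its block satisfy $L+H=\Delta+1$, and by~\eqref{eq:near} all other corners have a larger sum. So $X_i+Y_i\ge\Delta+1$ for all $i$. Choose $i$ with $X_i<Y_i$ and $X_{i+1}\ge Y_{i+1}$. Then
$$
2c\Delta=(X_i+Y_i)(X_{i+1}+Y_{i+1})+(Y_i-X_i)(X_{i+1}-Y_{i+1})\ge(\Delta+1)^2,
$$
which gives $\Delta<5$.

If $e_i\ge3$, normalise at $j=j(i)+1$. In both cases of~\eqref{eq:near} we get $c\Delta>L_{j+2}H_{j-1}>3\Delta+3>3.6\Delta$, a contradiction.\qed
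\end{proof}

Comparing with $[0,\overline{4,1}]$, $[0,\overline{1,4}]$, $[0,\overline{2,1}]$ and $[0,\overline{1,2}]$, we obtain
$$
\frac{x_{n-1}}{x_n},\frac{y_{n+1}}{y_n}\in(0.207,\,0.829),\qquad
\frac{X_{i-1}}{X_i},\frac{Y_{i+1}}{Y_i}\in(0.366,\,0.733).
$$
We use these bounds freely. If $a_i=1$, then $\xi:=X_i/X_{i+1}>0.577$, and after normalisation
\begin{equation}\label{eq:area}
c\Delta=X_{i+1}(Y_i+\xi Y_{i+1})=X_{i+1}\bigl((1-\xi)Y_i+\xi Y_{i-1}\bigr).
\end{equation}

\begin{lemma}\label{lem:double}
\begin{enumerate}
\item If $a_i=1$ and $e_i=2$, then the skipped corner is the last one in a block of size at least $2$.
\item If $a_i=1$ and $e_{i-1}=2$, then $j(i)$ is not first in its block.
\item If $a_i=2$ and $e_{i-1}=e_i=2$, then the block of $j(i)$ has size at least $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Normalise at the skipped corner, so that $X_{i+1}\ge2+r$ and $Y_i\ge2+s$. By~\eqref{eq:area}, $c\Delta>(1+0.577\cdot0.366)(2+r)(2+s)$. Therefore
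$$
3\Delta>(2+r)(2+s)=3\Delta+(1-r)(1-s),
$$
and exactly one of $r,s$ exceeds $1$. It remains to exclude $r<1<s$.

If $e_{i-1}\ge1$, then $Y_{i-1}\ge3+2s$. Using~\eqref{eq:area}, $(2+r)(1+s)>2\Delta$ and $\Delta<5$, we reach the contradiction
$$
c\Delta\ge(2+r)\bigl(1+1.577(1+s)\bigr)>3.154\Delta+2.207>3.59\Delta .
$$
If $e_{i-1}=0$, then $X_{i-1}\ge1$ and so $X_{i+1}>2.366$. Put $t=\max\{r,0.366\}$. As $Y_{i+1}\ge s$, Equation~\eqref{eq:area} gives
$$
c\ge\frac{(2+t)(2+1.577s)}{1+t+s}.
$$
This fraction increases in $t$ and in $s$. At $t=0.366$, $s=1.207$ it exceeds $3.589$, again a contradiction.

2. This follows from the mirror image of Item~1.

3. Normalise at $j(i)$ and suppose $r,s<1$. With $t=X_{i-1}/X_i$ and $t'=Y_{i+1}/Y_i$,
$$
X_{i+1}Y_{i-1}=c\Delta\Bigl(2+\frac{tt'}{2+t+t'}\Bigr)<7.74\Delta .
$$
On the other hand, $X_{i+1}Y_{i-1}\ge(3+2r)(3+2s)=8\Delta+(1-2r)(1-2s)$. If the last product is negative, then it exceeds $-0.586\cdot0.658$, and $\Delta>1.7$. In any case $X_{i+1}Y_{i-1}>7.77\Delta$, a contradiction.\qed
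\end{proof}

We now measure how far $\ell_k$ and $h_k$ are from satisfying the recurrences of $X_k$ and $Y_k$. Put
\begin{align*}
\alpha_k&=a_k\ell_k+\ell_{k-1}-\ell_{k+1},& \Phi_k&=\ell_{k+1}Y_k+\ell_kY_{k+1},\\
\beta_k&=a_kh_k+h_{k+1}-h_{k-1},& \Psi_k&=X_{k+1}h_k+X_kh_{k+1}.
\end{align*}
Before normalisation we have
\begin{equation}\label{eq:pot}
0<\Phi_k,\Psi_k\le c,\qquad \Phi_{k-1}-\Phi_k=Y_k\alpha_k,\qquad \Psi_k-\Psi_{k-1}=X_k\beta_k .
\end{equation}
Call $k$ an \emph{entrance} if $a_k=1$ and $e_k=2$, and an \emph{exit} if $a_k=1$ and $e_{k-1}=2$. Its \emph{size} is the size of the block of the skipped corner, which is at least $2$.

\begin{lemma}\label{lem:sign}
If $k$ is not an entrance, then $\alpha_k\ge0$. If $k$ is not an exit, then $\beta_k\ge0$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $\alpha_k$. Normalise at $j(k)$. We have $e_k\le a_k$, so $\ell_{k+1}\le a_k\ell_k+1$ by~\eqref{eq:near}. This settles the case $\ell_{k-1}\ge1$.

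Otherwise $e_{k-1}=2$, $r<1$ and $\ell_{k-1}\ge1-r$. By Lemma~\ref{lem:double} we have $a_k=2$, and either $e_k\le1$ or $s>1$. Thus $\ell_{k+1}\le3+r\le2\ell_k+\ell_{k-1}$.\qed
\end{proof}

At an entrance of size $2$, the quantity $\Psi$ is so close to $c$ that it can never increase again.

\begin{lemma}\label{lem:two}
Let $i$ be an entrance of size $2$, and shift the indices so that the skipped corner is $(i+1,2)$. Then $j(k)=(k+1,1)$ for all $k\ge i$, and $a_k=b_k$ for all $k>i$.
\end{lemma}
\begin{proof}
At the skipped corner we have $1<r<1.829$ and $0.207<s<1$. Normalising there and scaling back gives
$$
\Psi_i\ge\frac{(2+r)(2.577+s)}{1+r+s}\ge\frac{3.829\,(2.577+s)}{2.829+s}\ge\frac{3.829\cdot2.784}{3.036}>3.511 .
$$
Assume that $j(m)=(m+1,1)$ for $i\le m\le k$ and $a_m=b_m$ for $i<m<k$. This holds for $k=i+1$. Then $h_m=y_m$ for $i\le m\le k$, so $\Psi_{k-1}=\Psi_i$ and
$$
\beta_k=(a_k-b_k)y_k+h_{k+1}-y_{k+1}.
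$$
By Item~2 of Lemma~\ref{lem:double}, $k$ is not an exit. Lemma~\ref{lem:sign} and~\eqref{eq:pot} give
\begin{equation}\label{eq:small}
0\le X_k\beta_k\le c-\Psi_i<0.076 .
\end{equation}
If $a_k<b_k$, then $\beta_k<0$, because $h_{k+1}\le y_k$. If $a_k>b_k$, then $\beta_k>y_k-y_{k+1}>0.17y_k$, while $X_ky_k\ge\ell_kh_k>1$. Both cases contradict~\eqref{eq:small}. Hence $a_k=b_k\le2$ and $\beta_k=h_{k+1}-y_{k+1}$.

Suppose $\beta_k>0$. Then $j(k+1)$ lies in the block $k+1$. Put $t=x_k/x_{k+1}>\frac13$ and $t'=y_{k+2}/y_{k+1}>0.207$. Since $X_k\ge x_k+x_{k+1}$,
$$
X_k\beta_k\ge\frac{1+t}{b_{k+1}+t+t'}\cdot\frac{\beta_k}{y_{k+1}} .
$$
If $b_{k+1}\le3$, we use $\beta_k\ge y_{k+2}$ and get $X_k\beta_k\ge\frac{(1+t)t'}{3+t+t'}>0.077$. If $b_{k+1}=4$, then $j(k+1)$ is not last in its block, as $e_k\le2$. So $\beta_k>y_{k+1}$ and $X_k\beta_k>\frac15$. Both cases contradict~\eqref{eq:small}. Thus $h_{k+1}=y_{k+1}$, that is, $j(k+1)=(k+2,1)$.\qed
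\end{proof}

At a larger entrance, a negative $\alpha_i$ is outweighed by $\beta_{i-1}$.

\begin{lemma}\label{lem:three}
Let $i$ be an entrance of size at least $3$. Then $\alpha_i\ne0$. If $\alpha_i<0$, then $Y_i|\alpha_i|\le0.98\,X_{i-1}\beta_{i-1}$.
\end{lemma}
\begin{proof}
Normalise at the skipped corner, so that $2<r<4$ and $s<1$. We have $(\ell_i,h_i)=(r,2+s)$ and $(\ell_{i+1},h_{i+1})=(2+r,1)$. Hence $\alpha_i=\ell_{i-1}-2$.

If $e_{i-1}=2$, then $Y_{i-1}\ge4+s$, and~\eqref{eq:area} gives $c\Delta\ge(2+r)(3.154+s)$. This is false, since the right-hand side minus the left-hand side equals $2.721-0.433r+s(r-1.587)>0$. So $\ell_{i-1}\in\{r,r-1\}$ and $\alpha_i\ne0$.

Let $\alpha_i<0$. Then $(\ell_{i-1},h_{i-1})=(r-1,3+s)$ and $r<3$. So $j(i-1)$ is first in its block, and $\ell_{i-2}\ge3-r$ by~\eqref{eq:near}. If $a_{i-1}=2$, then $X_i\ge r+1$ and $X_{i+1}\ge2r$, whence $c\Delta\ge2r(2+s)+r+1$. This is false too, the difference being $1.413r-2.587+s(2r-c)>0$.

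Therefore $a_{i-1}=1$. It follows that $\xi<1/1.577<0.635$, and that $e_{i-2}\le1$ by Lemma~\ref{lem:double}. Hence $h_{i-2}\le4+s$ and $\beta_{i-1}\ge1+s$. Put $T=c\Delta/(2+r)$. Equation~\eqref{eq:area} gives $Y_i\le T-\xi$, and $X_{i-1}=(1-\xi)X_{i+1}$. Thus
$$
\frac{Y_i|\alpha_i|}{X_{i-1}\beta_{i-1}}\le\frac{(3-r)(T-\xi)}{(1+s)(1-\xi)(2+r)} .
$$
The right-hand side increases in $\xi$, since $T>1$. It decreases in $s$, since $cr/(2+r)>\xi$. It decreases in $r$, since $(T-\xi)/(2+r)>0.4$ and $\partial T/\partial r<0.2$. Its value at $\xi=0.635$, $s=0.207$, $r=2.207$ is less than $0.974$.\qed
\end{proof}

\begin{proposition}\label{pro:rigid}
After a shift of indices, $a_k=b_k$ for all large $k$, and one of the following holds:
\begin{enumerate}
\item[\rm(I)] $(\ell_k,h_k)=(x_k+x_{k+1},\,y_k)$ for all large $k$;
\item[\rm(II)] $(\ell_k,h_k)=(x_k,\,y_k+y_{k-1})$ for all large $k$.
\end{enumerate}
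\end{proposition}
\begin{proof}
Fix $k_0$ beyond which the lemmas above apply. If there are infinitely many entrances of size $2$, Lemma~\ref{lem:two} gives~(I). By its mirror image, an exit $i$ of size $2$ gives $a_k=b_k$ and the equality in~(II) for $k_0\le k<i$. The shift is determined by $j(k_0)$, so infinitely many such exits give~(II). Enlarging $k_0$, we may assume that all entrances and exits have size at least $3$.

Consider the numbers $X_k\beta_k$ and $Y_k\alpha_k$ for $k_0\le k\le K$. Let $S^+$ and $S^-$ be the sums of their positive and negative parts. By~\eqref{eq:pot}, each number has absolute value at most $c$, and $S^+-S^-\le2c$. Lemmas~\ref{lem:sign} and~\ref{lem:three} and their mirror images pair each negative $Y_k\alpha_k$ with $X_{k-1}\beta_{k-1}$, and each negative $X_k\beta_k$ with $Y_{k+1}\alpha_{k+1}$. Allowing for two boundary terms, $S^-\le0.98S^++2c$. So $S^+$ and $S^-$ are bounded independently of $K$. In particular $Y_k\alpha_k\to0$ and $X_k\beta_k\to0$.

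Normalise at $j(k)$. Since $Y_k>1$ and $\Delta<5$, the normalised $\alpha_k$ tends to $0$. By~\eqref{eq:near} it equals $A+Br$, where $(A,B)$ lies in a fixed finite subset of $\Z^2$. As $b_n\le4$, all limit points of the numbers $r$ are irrational. Hence $\alpha_k=0$ for all large $k$, and likewise $\beta_k=0$.

By Lemma~\ref{lem:three} there are no further entrances, so $e_k\le a_k$. Also $\ell_{k+1}>a_k\ell_k$, which forces $e_k=a_k$. Symmetrically $e_{k-1}=a_k$. Thus $a_k=e_k$ is eventually constant.

If the constant is $1$, then every corner is some $j(k)$. At each of them $\alpha_k=0$ gives $\ell_{k-1}=1$, that is, $r<1$. All blocks have size $1$, and (I) holds.

Let the constant be $2$. By~\eqref{eq:near}, $\alpha_k=0$ implies $1<r<2$ when $s<1$, and $r<1$ when $s>1$. Together with the mirror statement, this shows that every $j(k)$ lies in a block of size $2$. Since $e_k=2$, the corners $j(k)$ lie in consecutive blocks, and they are either all first or all last. These are the cases (I) and~(II).\qed
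\end{proof}

\section{Bounds on the asymptotic critical exponent of balanced sequences}

We return to $\vv=\col(\uu,\yy,\yy')$ with slope $\theta$. A number $\eta>0$ is a \emph{multiplier} of $\vv$ if
$$
\eta(\Z+\theta\Z)=P\Z+P'\theta\Z .
$$
If $\theta$ is quadratic, a multiplier lies in $\OO(\theta)$ and has $|\Nm\,\eta|=N$. Define
$$
\val_\theta(\eta)=\begin{cases}
+\infty&\text{if }\eta<1,\\
\rho(\theta)\,\eta&\text{if }1\le\eta<\tilde\rho(\theta),\\
\eta&\text{if }\eta\ge\tilde\rho(\theta).
\end{cases}
$$
Note that $\val_\theta(\eta)\ge\min\{\rho(\theta),\tilde\rho(\theta)\}\ge\tau^2$.

\begin{theorem}\label{thm:rigid}
Let $\vv=\col(\uu,\yy,\yy')$ with $PP'>1$, and put $\gamma=PP'(E^*(\vv)-1)$.
\begin{enumerate}
\item If $\theta$ is quadratic, then $\gamma\le\val_\theta(\eta)$ for every multiplier $\eta$ of $\vv$.
\item If $\gamma<3.587$, then $\theta$ is quadratic and $\gamma=\val_\theta(\eta)$ for some multiplier $\eta$ of $\vv$.
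\end{enumerate}
\end{theorem}
\begin{proof}
The form $y$ is injective on $\Z^2$. So $\eta$ is a multiplier if and only if there is a matrix $M$ with $M\Z^2=\Gamma$ and $y\circ M=\pm\eta y$. Such a matrix preserves the line $y=0$, and acts on it by $\pm N/\eta$. Replacing $M$ by $-M$ if necessary, we see that $Z_k=Mz_k$ is an approximating sequence with
\begin{equation}\label{eq:scale}
|y(Z_k)|=\eta y_k,\qquad x(Z_k)/x_k\to N/\eta .
\end{equation}

1. Apply Proposition~\ref{pro:formula} to this sequence. If $\eta\ge1$, then $L_{j(k)}\le x_k+x_{k+1}$, so $\gamma\le\rho(\theta)\eta$. The ratio $y_{k-1}/y_k=[b_k,b_{k+1},\dots]$ is eventually periodic. Hence $\eta\ge\tilde\rho(\theta)$ implies $\eta y_k\ge y_k+y_{k-1}$ for large $k$. Then $L_{j(k)}\le x_k$ and $\gamma\le\eta$.

2. Take any approximating sequence, and put $X_i=c\,x(Z_i)/N$ and $Y_i=|y(Z_i)|$. This chain has area $c$, and it satisfies~\eqref{eq:dom} by Proposition~\ref{pro:formula}. By Proposition~\ref{pro:rigid}, after a shift the vectors $Z_k$ and $z_k$ eventually obey the same recurrence. So $Z_k=Mz_k$ for a matrix $M$ with $M\Z^2=\Gamma$. Moreover $Y_{k-1}/Y_k=[b_k,b_{k+1},\dots]=y_{k-1}/y_k$, so $\eta=Y_k/y_k$ is constant. Thus $\eta$ is a multiplier, and~\eqref{eq:scale} holds.

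In case~(I) we get $\eta\ge1$ and $\gamma=\rho(\theta)\eta$, and therefore $\eta<c/\tau^2<2$. In case~(II) we get $\eta\ge\tilde\rho(\theta)$ and $\gamma=\eta$. In both cases $\gamma=\val_\theta(\eta)$.

If $\eta$ is irrational, then $\eta,\eta\theta\in\Z+\theta\Z$ shows that $\theta$ is quadratic. If $\eta$ is rational, then $\eta=P=P'\ge2$. This leaves only case~(II) with $\eta=3$. Then $y_{k-1}/y_k\le2$, so eventually $b_k=1$, and $\theta$ is again quadratic.\qed
\end{proof}

If $PP'=1$, then $E^*(\vv)-1=\rho(\theta)\ge\tau^2$, with equality for the Fibonacci sequence. We thus obtain the optimal form of~\eqref{eq:old}.

\begin{corollary}\label{cor:lower}
Every $\vv=\col(\uu,\yy,\yy')$ satisfies $E^*(\vv)\ge1+\frac{\tau^2}{PP'}$. The constant $\tau^2$ cannot be increased.
\end{corollary}

\section{Balanced sequences with minimal asymptotic critical exponent}

For $d\ge3$ put
$$
G(d)=\inf\bigl\{\val_\theta(\eta):\ \theta\text{ quadratic},\ \eta\in\OO(\theta),\ |\Nm\,\eta|=2^{d-2}\bigr\}.
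$$
Only finitely many of these values are below $c$. Indeed, such a value requires $1\le\eta<c$. The only rational candidate is $\eta=2$, whose value exceeds $c$. There are finitely many irrational quadratic integers in $[1,c)$ with a given norm, and each lies in finitely many orders. Each order corresponds to finitely many tails.

\begin{proposition}\label{pro:G}
Let $d\ge3$. Then $C(d)\le G(d)$. If $C(d)<c$, then $C(d)=G(d)$, the infimum $\RTB^*(d)$ is attained, and every recurrent sequence attaining it has a quadratic slope.
\end{proposition}
\begin{proof}
Let $\theta$ and $\eta>0$ be as in the definition of $G(d)$. By the elementary divisor theorem, $\Z+\theta\Z$ has a basis $\omega_1>\omega_2>0$ such that $\eta(\Z+\theta\Z)=P\omega_1\Z+P'\omega_2\Z$ with $PP'=2^{d-2}$. The slope $\omega_2/\omega_1$ has the same tail as $\theta$. The periods $P,P'$ can be realised with $d$ letters in total, and the resulting colouring has the multiplier $\eta$. Theorem~\ref{thm:rigid} gives $C(d)\le G(d)$.

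Conversely, let $\vv$ be a $d$-ary balanced sequence with $2^{d-2}(E^*(\vv)-1)<c$. Passing to a uniformly recurrent sequence whose factors all occur in $\vv$ does not increase $E^*$. That sequence is aperiodic and balanced, so we may assume that $\vv$ is a colouring on at most $d$ letters.

By Proposition~\ref{pro:simpson}, $N/2^{d-2}$ is a product of factors $\frac12$ and $p/2^{p-1}$, with $p$ an odd prime. By Corollary~\ref{cor:lower} it exceeds $\tau^2/c>0.72$. So it equals $1$ or $\frac34$. In the second case $\gamma<3$, and Theorem~\ref{thm:rigid} shows that $\theta$ has the tail $\overline1$. Then $\Z[\tau]$ contains an element of norm $\pm3\cdot2^{d-4}$, which is impossible because $3$ is inert.

Hence $N=2^{d-2}$. By Theorem~\ref{thm:rigid}, $\theta$ is quadratic and $\gamma\ge G(d)$. The infimum is attained by the finiteness noted above.\qed
\end{proof}

To evaluate $G(d)$ we need the slopes with the smallest $\rho$. Let $\sigma$ be the morphism $1\mapsto2$, $2\mapsto211$, and put
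$$
w_n=\sigma^n(1),\qquad \rho_n=1+[\overline{w_n}].
$$
These periods come from Cassaigne's work on recurrence quotients of Sturmian sequences~\cite{Ca}. We include a short proof of the part we use.

\begin{lemma}[cf.~\cite{Ca}]\label{lem:cas}
The numbers $\rho_n$ increase. Let $\theta$ be quadratic.
\begin{enumerate}
\item If $\theta$ has a period of the form $\sigma(w)$, then $\rho(\theta)<3.5867$.
\item If $\theta$ has the period $w_n$, then $\rho(\theta)=\tilde\rho(\theta)=\rho_n$.
\item If $\min\{\rho(\theta),\tilde\rho(\theta)\}<\rho_n$, then $\theta$ has the period $w_m$ for some $m<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda(w)$ be the maximum of $[\overline{w'}]$ over the cyclic shifts $w'$ of $w$. If $\theta$ has the period $w$, then $\tilde\rho(\theta)=1+\lambda(w)$ and $\rho(\theta)=1+\lambda(w^R)$, where $w^R$ is the reversal. The word $\sigma(w)^R$ is a cyclic shift of $\sigma(w^R)$. In particular $w_n^R$ is a cyclic shift of $w_n$.

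Every suffix of $\sigma(w)^\omega$ starts with $1$, $22$ or $2112$. Since $[2,1,1,t]=2+\frac{t+1}{2t+1}$, all suffixes have value below $2.6$. So in the third case $t>2+\frac1{2.6}$, and $\lambda(\sigma(w))<2+\frac{44}{75}$. This proves Item~1.

Both $\sigma(1)$ and $\sigma(2)$ have odd length. The image of an infinite word starts with $22$ or $21$ according as the word starts with $1$ or $2$. Hence $\sigma$ preserves the order of continued fractions, and $\rho_n$ increases. The maximal suffix of $\sigma(w)^\omega$ starts with $2$, so it is the image of the maximal suffix of $w^\omega$. Item~2 follows by induction.

For Item~3, let $\lambda(w)<[\overline{w_n}]$. This is impossible for $n=0$. In general $\lambda(w)<2.6$, so $w^\omega$ is a word over $\{1,2\}$ avoiding $212$ and $2111$. Thus either $w^\omega=1^\omega$, or $w$ is a cyclic shift of some $\sigma(w')$. In the latter case $\lambda(w')<[\overline{w_{n-1}}]$, and induction applies.\qed
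\end{proof}

Table~\ref{tab} gives the order $\OO_n$ belonging to the period $w_n$, and its fundamental unit $\varepsilon_n$, for $n\le4$. The computation is in the Appendix.

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|l|l|}
\hline
$n$&$w_n$&$\OO_n$&$\varepsilon_n$&$\rho_n$\\
\hline
0&$1$&$\Z[\tau]$&$\tau$&$\tau^2\doteq2.618034$\\
1&$2$&$\Z[\sqrt2]$&$1+\sqrt2$&$2+\sqrt2\doteq3.414214$\\
2&$211$&$\Z[\sqrt{10}]$&$3+\sqrt{10}$&$\frac{4+\sqrt{10}}2\doteq3.581139$\\
3&$21122$&$\Z[5\sqrt{13}]$&$18+5\sqrt{13}$&$\frac{25+5\sqrt{13}}{12}\doteq3.585646$\\
4&$21122211211$&$\Z[\sqrt D]$&$684+\sqrt D$&$\frac{865+\sqrt D}{432}\doteq3.585650$\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The first five periods. Here $D=467857=13\cdot17\cdot29\cdot73$.}
\label{tab}
\end{table}

Let $S_n(d)$ be the set of positive elements of $\OO_n$ with norm $\pm2^{d-2}$.

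\begin{lemma}\label{lem:S}
Put $\omega=(681+\sqrt D)/64$. If $d=2\delta+2\ge4$, then
\begin{align*}
S_n(d)&=\{2^\delta\varepsilon_n^j: j\in\Z\}\quad\text{for }n\le3,\\
S_4(d)&=\{2^\delta\omega^k\varepsilon_4^j: j,k\in\Z,\ 5|k|<\delta\}.
\end{align*}
If $d$ is odd, then $S_1(d)=\{2^{(d-2)/2}\varepsilon_1^j:j\in\Z\}$, and the other four sets are empty.
\end{lemma}
\begin{proof}
The prime $2$ is inert in $\Q(\sqrt5)$ and $\Q(\sqrt{13})$, and ramified in $\Q(\sqrt2)$ and $\Q(\sqrt{10})$. In the last field the prime above $2$ is not principal, since $\pm2$ are not squares modulo $5$. A unit $\varepsilon$ of $\Q(\sqrt{13})$ satisfies $2^\delta\varepsilon\in\OO_3$ if and only if its coefficient of $\sqrt{13}$ is divisible by $5$. Among the powers of $\frac{3+\sqrt{13}}2$, these are exactly the powers of its cube $\varepsilon_3$. This settles $n\le3$.

As $D\equiv1\pmod8$, we have $(2)=\mathfrak p\bar{\mathfrak p}$ in $\Q(\sqrt D)$, and all units lie in $\Z[\sqrt D]$. The number $32\omega$ has odd trace and norm $-2^{10}$, because $D=681^2+64^2$. So it generates $\mathfrak p^{10}$, say.

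A generator of $\mathfrak p^h$ with $1\le h\le5$ would give coprime odd $p,q$ with $|p^2-Dq^2|=2^{h+2}<\sqrt D$. By Lagrange's theorem, $p/q$ would be a convergent of $\sqrt D=[684,\overline{1368}]$. But all these convergents satisfy $|p^2-Dq^2|=1$. So the class of $\mathfrak p$ has order $10$.

Hence the positive integers of the field whose norm is $\pm$ a power of $2$ are the numbers $2^a(32\omega^{\pm1})^k\varepsilon_4^j$ with $a,k\ge0$. Such a number has even trace, and so lies in $\OO_4$, if and only if $a\ge1$ or $k=0$.\qed
\end{proof}

The minimum of $\val$ on $S_n(d)$ is
$$
F_n(d)=\min\bigl\{t\in S_n(d)\cup\rho_nS_n(d):\ t\ge\rho_n\bigr\},
$$
with $F_n(d)=+\infty$ if $S_n(d)$ is empty. Put $F(d)=\min_{n\le4}F_n(d)$.

The order $\OO_4$ is the first whose field splits the prime $2$. The next lemma shows why this matters.

\begin{lemma}\label{lem:dense}
Suppose that $\OO(\theta)$ contains an element $\mu>0$ of norm $\pm2^h$ such that $\mu/\bar\mu$ is not an algebraic unit. Then $\limsup G(d)\le\rho(\theta)$ along even $d$. If $h$ is odd, the same holds along all $d$.
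\end{lemma}
\begin{proof}
Let $\varepsilon>1$ be a unit of $\OO(\theta)$, and put $\nu=2^{-h/2}\mu$. As $\nu^2=|\mu/\bar\mu|$, the ratio $\log\nu/\log\varepsilon$ is irrational. Let $0\le kh\le d-2$ and $kh\equiv d\pmod2$. For each $j\in\Z$, the number $\eta=2^{(d-2)/2}\nu^k\varepsilon^j$ lies in $\OO(\theta)$ and has norm $\pm2^{d-2}$. As $d\to\infty$, the largest gap between the points $k\log\nu$ modulo $\log\varepsilon$ tends to zero. So we can choose $\eta\ge1$ with $\eta\to1$.\qed
\end{proof}

\begin{theorem}\label{thm:main}
Write $\RTB^*(d)=1+C(d)/2^{d-2}$.
\begin{enumerate}
\item Let $d\ge3$. If $F(d)\le\rho_5$, then $C(d)=F(d)$. Otherwise $C(d)\ge\rho_5$.
\item For all sufficiently large $d$ we have $C(d)=G(d)$, the infimum $\RTB^*(d)$ is attained, and every recurrent sequence attaining it has a quadratic slope.
\item For all sufficiently large even $d$ we have $C(d)=F(d)$. Moreover,
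$$
\liminf_{d\text{ even}}C(d)=\tau^2,\qquad
\limsup_{d\text{ even}}C(d)=\frac{865+\sqrt{467857}}{432}.
$$
\item Along odd $d$ we have $\liminf C(d)=2+\sqrt2$ and $\rho_5\le\limsup C(d)<3.5867$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. We have $C(d)\le G(d)\le F(d)$. Suppose $C(d)<\rho_5$. As $\rho_5<c$, Proposition~\ref{pro:G} gives $C(d)=\val_\theta(\eta)$ for some $\theta$ and $\eta$ as in the definition of $G(d)$. By Lemma~\ref{lem:cas}, $\theta$ has the period $w_n$ with $n\le4$. Hence $C(d)=F(d)$. Both assertions follow.

2. Let $\theta_*$ have the period $\sigma(221221112)$. We verify in the Appendix that $\OO(\theta_*)$ contains $\Z[\sqrt{D_*}]$ for a prime $D_*\equiv1\pmod8$. So $2$ splits in $\Q(\sqrt{D_*})$, and by genus theory the class number is odd. Thus an odd power of a prime above $2$ has a generator $\mu_0>0$. Lemma~\ref{lem:dense} applies to $\mu=2\mu_0\in\Z[\sqrt{D_*}]$ with $h$ odd. Together with Lemma~\ref{lem:cas} it gives
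\begin{equation}\label{eq:all}
\limsup_{d\to\infty}C(d)\le\rho(\theta_*)<3.5867<c .
\end{equation}
Now Proposition~\ref{pro:G} applies to all large $d$.

3. The proof of Lemma~\ref{lem:dense}, with $\mu=681+\sqrt D$, shows that $F_4(d)\to\rho_4$ along even $d$. Since $\rho_4<\rho_5$, Item~1 gives $C(d)=F(d)$ for large even $d$. The upper limit is therefore at most $\rho_4$.

Write $d=2\delta+2$. For each $n$, the numbers $\delta\log2$ are equidistributed modulo $\log\varepsilon_n$. As $F_0(d)=\tau^{2+\{\delta\log_\tau2\}}$, where $\{\cdot\}$ is the fractional part, the lower limit is $\tau^2$.

The set of $\delta$ with $F_0(d)<\rho_4$ has density $\log_\tau(\rho_4/\tau^2)<0.654$. For $n=1,2,3$, the inequality $F_n(d)<\rho_4$ means that $S_n(d)$ meets $[1,\rho_4/\rho_n)\cup[\rho_n,\rho_4)$. The set of such $\delta$ has density at most $2\log(\rho_4/\rho_n)/\log\varepsilon_n$, which is less than $0.112$, $0.002$ and $0.001$ respectively. The four bounds add up to less than $0.77$. Hence $F(d)\ge\rho_4$ for infinitely many even $d$, and the upper limit equals $\rho_4$.

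4. For odd $d$ we have $F(d)=F_1(d)$. By equidistribution, $\liminf F_1(d)=\rho_1$. Also, the odd $d$ with $F_1(d)\le\rho_5$ have relative density at most $2\log(c/\rho_1)/\log\varepsilon_1<1$. It remains to apply Item~1 and~\eqref{eq:all}.\qed
\end{proof}

\begin{example}
For $d=3,4,8$, Item~1 gives $C(d)=2+\sqrt2$, $2\tau$ and $8/\tau^2$, in agreement with~\cite{DOP}. Beyond the range computed there, it gives for instance
$$
\RTB^*(14)=1+\frac1{64\tau^6},\qquad \RTB^*(25)=1+\frac{(\sqrt2-1)^8}{2^{11}} .
$$
The bound obtained from the Fibonacci colouring in~\cite{DP} is $C(d)\le F_0(d)$. It is an equality whenever $F_0(d)\le\rho_1$. This happens for a proportion $\log_\tau(\rho_1/\tau^2)>0.55$ of the even $d$, which proves the conjecture stated there.
\end{example}

Two questions remain open. The first is to find $C(d)$ for the finitely many $d\ge11$ with $G(d)\ge c$. For these we know only that $c\le C(d)\le G(d)$, and we have not computed how large such $d$ can be. The second is the exact upper limit along odd $d$. By Theorem~\ref{thm:main} it is strictly larger than the upper limit along even $d$, and the difference is less than $0.0011$.

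\section{Appendix}

For a period $w$, let $W(w)$ be the product of the matrices $\mat a110$ over the letters $a$ of $w$. If $W(w)=\mat p{p'}q{q'}$, then $[\overline w]$ is a root of $qt^2-(p-q')t-p'$. If $w$ is a minimal period, the dominant eigenvalue of $W(w)$ is the fundamental unit of the corresponding order. For $w_0,\dots,w_4$ the matrices are
$$
\mat1110,\quad\mat2110,\quad\mat5321,\quad\mat{31}{13}{12}{5},\quad\mat{1117}{649}{432}{251}.
$$
The five polynomials are primitive, with discriminants $5$, $8$, $40$, $1300$ and $4\cdot467857$. This gives Table~\ref{tab}.

The period of $\theta_*$ is $\sigma(221221112)=2112112211\cdot211222211$. Its matrix is
$$
\begin{pmatrix}462&271\\179&105\end{pmatrix}
\begin{pmatrix}437&256\\169&99\end{pmatrix}
=\begin{pmatrix}247693&145101\\95968&56219\end{pmatrix},
$$
with trace $303912$ and determinant $-1$. So $\OO(\theta_*)$ contains $151956+\sqrt{D_*}$, where
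$$
D_*=151956^2+1=23090625937\equiv1\pmod8 .
$$
It remains to see that $D_*$ is prime. We have $D_*-1=2^4\cdot3^8\cdot7^2\cdot67^2$. Repeated squaring gives $2^{D_*-1}\equiv1\pmod{D_*}$ and
$$
\gcd\bigl(2^{(D_*-1)/7}-1,D_*\bigr)=\gcd\bigl(2^{(D_*-1)/67}-1,D_*\bigr)=1 .
$$
By Pocklington's criterion, every prime factor of $D_*$ is congruent to $1$ modulo $7^2\cdot67^2=219961$. This number exceeds $\sqrt{D_*}$, so $D_*$ is prime.

\end{document}
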